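# Optimal Nonlinear Pulse Shortening in Waveguide Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a passive Kerr waveguide array can shorten a pulse by power-dependent coupling. At a given peak transmission, no array has a shortening factor that grows faster than $e^{B/4}$, where $B$ is the nonlinear phase. An array with one tapered section reaches this limit to within a constant factor, while passing the crest of the pulse without loss and suppressing the pedestal and satellites.

---

Discrete self-focusing holds intense light in the launch channel of a waveguide array while weak light diffracts away [1,2]. The array therefore behaves as a fast saturable absorber [3]. Hudson *et al.* observed the resulting pulse reshaping in AlGaAs, where a 600 fs pulse left the central waveguide at less than half its input duration [4]. Later work includes an array-based fiber laser [5], comparisons of multicore absorbers [6], and $J_x$ arrays, whose numerically fitted switching slope grows quadratically with the number of waveguides [7].

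Two-core couplers also switch and shorten pulses [8–10], and near the critical power their switching slope grows exponentially with length [9]. However, the transmission of a long coupler oscillates with power, which breaks the pulse into satellites. Cascaded couplers [11] and variable coupling [12] have been used to improve the response. To our knowledge, the best shortening available from a given nonlinear phase has not been determined. Here, we find it up to a constant factor. We first bound the performance of every passive array. We then show that a chain of uniform couplers gives exponential shortening without satellites, and that a tapered section raises the exponent to its limiting value. The closest earlier result is that of Childs and Young [13], who found the fastest rate at which a cubic nonlinearity separates two states of a qubit. Our bound extends that rate to any number of channels, with the input power as the perturbation. All results below are analytic.

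Propagation in the array is described by the coupled-mode equations

$$
i\frac{\partial A_n}{\partial z}-\frac{\beta''}{2}\frac{\partial^2A_n}{\partial t^2}+\gamma_n|A_n|^2A_n+\sum_m C_{nm}(z)A_m=0,\qquad 0\le z\le L. \tag{1}
$$

The number of waveguides is arbitrary and $0\le\gamma_n\le\gamma$. The Hermitian, piecewise continuous matrix $C(z)$ contains the couplings and detunings, so the uniform array of Ref. [4] is a special case. A pulse of power $P(t)=P_0\,\mathrm{sech}^2(t/\tau)$ is launched into the central waveguide $n=0$, and $B=\gamma P_0L$.

The shortening in Ref. [4] was attributed to coupling rather than dispersion, and we set $\beta''=0$ until the end of the analysis. Each time slice then propagates independently, and the output power in the central waveguide is $P\,T(P)$ for some transmission function $T$. We write the peak output power as $\eta P_0$. The shortening factor $R$ is the input FWHM divided by the output FWHM, the latter measured between the outermost half-maximum points.

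We establish two results. First, every array satisfies

$$
R\le 1.63\,\eta^{-1/4}e^{B/4}. \tag{2}
$$

Second, for any $0<\delta<1$ and $0<\epsilon\le1/4$ there is a lossless array, with $\gamma_n=\gamma$ and couplings no larger than $3\gamma P_0/4$, such that

$$
T(P_0)=1,\qquad T(P)\le\epsilon\ \text{ for all } P\le(1-\delta)P_0, \tag{3}
$$

$$
B\le 2\ln(1/\delta)+8\log_5\log_4(1/\epsilon)+B_0, \tag{4}
$$

where $B_0$ is an absolute constant. An array obeying Eq. (3) has $\eta=1$, and its half-maximum points lie in the window $\tanh|t/\tau|\le\sqrt\delta$. Hence

$$
R\ge 0.88/\operatorname{artanh}\sqrt\delta . \tag{5}
$$

At fixed $\epsilon$, Eqs. (4) and (5) give $R\ge \text{const}\times e^{B/4}$, which matches Eq. (2).

To derive the upper limit, consider a slice of power $P\le P_0$. Let $u=A/\sqrt P$, which is a unit vector, and put $g_n=\gamma_nP$ and $g=\gamma P$. Conservation of power gives $\langle u,P\partial_Pu\rangle=i\phi$ with $\phi$ real. The vector $v=P\partial_Pu-i\phi u$ is orthogonal to $u$ and vanishes at $z=0$. Differentiating Eq. (1) with respect to $P$ yields

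$$
\frac{dv_n}{dz}=i(Cv)_n+ig_n\left(2|u_n|^2v_n+u_n^2v_n^*+|u_n|^2u_n\right)-i\frac{d\phi}{dz}u_n .
$$

The coupling and the phase $\phi$ drop out of the evolution of the norm. With $x_n=v_n^*u_n$,

$$
\frac12\frac{d\|v\|^2}{dz}=-\operatorname{Im}\sum_n g_n\left(x_n^2+|u_n|^2x_n\right). \tag{6}
$$

Orthogonality gives $\sum x_n=0$, and the Cauchy–Schwarz inequality gives $\sum|x_n|\le\|v\|$. Together these imply $|x_n|\le\|v\|/2$, so $\sum|x_n|^2\le\|v\|^2/2$. Because $\sum x_n=0$, the factor $g_n|u_n|^2$ in the second term may be replaced by $g_n|u_n|^2-g/2$, whose modulus is at most $g/2$. The right side of Eq. (6) is therefore at most $(g/2)(\|v\|^2+\|v\|)$, and

$$
\|v(L)\|\le e^{B/2}-1 .
$$

The same argument covers linear loss. The lost light is kept as additional components of $u$ with $\gamma_n=0$, forming a continuum if the loss is distributed.

Since $T=|u_0(L)|^2$, we have $|P\,dT/dP|=2|\operatorname{Re}\,u_0^*v_0|\le2\sqrt T\,\|v\|$. The output amplitude $\sqrt{PT}$ is thus a Lipschitz function of the input amplitude, with

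$$
\left|\frac{d\sqrt{PT}}{d\sqrt P}\right|\le1+2\|v\|<2e^{B/2}. \tag{7}
$$

Let $\pm t_h$ be the outermost half-maximum points. Between the output peak and $t_h$, the output amplitude falls by $(1-2^{-1/2})\sqrt{\eta P_0}$. The input amplitude changes by at most $\sqrt{P_0}\,[1-\mathrm{sech}(t_h/\tau)]\le\sqrt{P_0}\,t_h^2/2\tau^2$. Equation (7) then requires

$$
t_h\ge0.541\,\eta^{1/4}e^{-B/4}\,\tau . \tag{8}
$$

The input half width is $0.8814\,\tau$, so Eq. (2) follows. Equation (7) also shows that Eq. (3) requires $B\ge2\ln(1/\delta)-2\ln4$. At fixed $\epsilon$, Eq. (4) is therefore optimal up to an additive constant.

To approach the limit, we couple the central waveguide to one side waveguide at a time. Each side waveguide starts empty and is uncoupled once its stage ends, so that it carries the rejected light away. Distance is measured by $\zeta=\gamma P_0z/2$, and a stage of length $\ell$ adds $2\ell$ to $B$. The coupling is written $\kappa\gamma P_0/4$, and the detuning of the central waveguide is $\Delta\gamma P_0/2$. For the two active waveguides we use the Stokes parameters [14]

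$$
S=\frac{|A_0|^2+|A_1|^2}{P_0},\qquad Z=\frac{|A_0|^2-|A_1|^2}{P_0},\qquad X+iY=\frac{2A_0A_1^*}{P_0}.
$$

Within a stage, $S$ is conserved and $X^2+Y^2+Z^2=S^2$. With primes denoting $d/d\zeta$, Eq. (1) becomes

$$
X'=-(2Z+\Delta)Y,\qquad Y'=(2Z+\Delta)X-\kappa Z,\qquad Z'=\kappa Y. \tag{9}
$$

Each stage starts at $(X,Y,Z)=(0,0,S)$. The crest of the pulse has $S=1$, and we call $D=1-S$ the deficit of a slice.

For constant $\kappa$ and $\Delta=0$, Eq. (9) has Jensen's solution [8],

$$
Z=S\,\mathrm{cn}(\kappa\zeta,\,S/\kappa)\quad(S\le\kappa),\qquad Z=S\,\mathrm{dn}(S\zeta,\,\kappa/S)\quad(S\ge\kappa). \tag{10}
$$

The second argument is the modulus, and the stage transmits the fraction $(1+Z/S)/2$. A coupler with $\kappa<1$ and length $2K(\kappa)$ passes the crest completely, where $K$ is the complete elliptic integral of the first kind.

Repeating any one such stage is inefficient. Its transmission is at least $1-aD^2$ for some constant $a$, so each pass lowers $1/D$ by at most $a$. After $m$ passes, every slice with $D<1/(2+am)$ is still above half maximum, and $R$ grows no faster than $\sqrt B$.

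Stages of unequal length do much better. Define $\kappa_0$ by $\kappa_0K(\kappa_0)=\pi/2$, so that $\kappa_0\approx0.793$ and $\ell_0=2K(\kappa_0)=\pi/\kappa_0\approx3.96$. For $j\ge1$, define

$$
\ell_j=(3/2)^j\ell_0,\qquad 2K(\kappa_j)=\ell_j . \tag{11}
$$

The pulse traverses couplers $j=J,J-1,\dots,0$ in that order, and the crest passes all of them without loss.

We need the inequality $\mathrm{cn}(x,k)\le\mathrm{sech}\,x$ for $0\le x\le3K(k)$. On $[0,K]$ it holds because the Jacobi amplitude obeys $d\,\mathrm{am}/dx=\mathrm{dn}\ge\cos(\mathrm{am})$, with equality for $k=1$. On $[K,3K]$ it holds because $\mathrm{cn}\le0$.

Suppose that a slice enters coupler $j\ge1$ with $\kappa_{j-1}\le S\le\kappa_j$. Its modulus in Eq. (10) exceeds $\kappa_{j-1}$, so

$$
\pi\le\kappa_j\ell_j<\ell_j=3K(\kappa_{j-1})\le3K(S/\kappa_j).
$$

Its transmission is then at most $(1+\mathrm{sech}\,\pi)/2<0.544$, which is less than $\kappa_0$. Since no stage adds power, every slice that enters coupler $j$ with $S\le\kappa_j$ leaves with $S\le\kappa_{j-1}$. The bound $0.544$ also applies in coupler $0$ for all $S\le\kappa_0$, because $3K>\pi$. Thus every input with $S\le\kappa_J$ leaves the chain with $S<0.44$, below half maximum.

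This remainder is removed by $M\ge1$ further copies of coupler $0$. Put $k=S/\kappa_0$ and $k'=\sqrt{1-k^2}$. Since $k'\le\mathrm{dn}\le1$, we have $\pi k'\le\mathrm{am}(\pi,k)\le\pi$. Each copy therefore transmits

$$
\cos^2\!\left[\tfrac12\,\mathrm{am}(\pi,k)\right]\le\sin^2\!\left[\tfrac\pi2(1-k')\right]\le\left(\tfrac{\pi}{2}k^2\right)^2\le(1.6\,S)^4 .
$$

The quantity $1.6\,S$ starts below $0.704$, and each copy reduces it to at most its fifth power. As $0.704^4<1/4$, the complete chain has

$$
T(P_0)=1,\qquad T(P)\le4^{-5^{M-1}}\ \text{ for } P\le\kappa_JP_0,\qquad B=6\ell_J+(2M-4)\ell_0 . \tag{12}
$$

The inequality $K(k)+\ln k'\le\pi/2$ [15] gives $1-\kappa_J\le e^{\pi-\ell_J}$. By Eq. (5) with $\delta=1-\kappa_J$, this chain already achieves $R\ge\text{const}\times e^{B/12}$ at fixed $M$.

Reaching the exponent $1/4$ requires a single long stage that does the work of the whole chain. For $\Delta=0$ and $\kappa=1$, the symmetric state $(1,0,0)$ is a saddle of Eq. (9). This is the instability used in Refs. [9,13]. We hold the crest exactly on the saddle, so that slices of lower power are expelled at the maximum rate. In a uniform coupler they would return to it and form satellites, and we use a taper to prevent this. The stage has four sections, all sharing one side waveguide.

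The first section brings the crest to the saddle. It has $\kappa=2$ and $\Delta=1$, so that $2X+Z^2+Z$ is conserved with the value $S^2+S$. For the crest this gives

$$
(Z')^2=Z(1-Z)(Z^2+3Z+4).
$$

Hence $Z$ oscillates periodically between $1$ and $0$, and the state at $Z=0$ is $(1,0,0)$. We end the section after half a period. Define $W=S-X$, which is twice the normalized power in the antisymmetric supermode. It satisfies

$$
Y^2+Z^2=W(2S-W). \tag{13}
$$

A slice with small deficit leaves the section with $Y,Z=O(D)$ and $W=O(D^2)$. The conservation law reads $Z^2+Z-2W=-SD$, so $Z=-D+O(D^2)$. The displacement from the crest is therefore nonzero at first order.

The second section orients this displacement. It has $\kappa=3$ and $\Delta=0$, and it leaves the crest fixed. To first order, $Z'=3Y$ and $Y'=-Z$, so the displacement turns through every direction. We choose the length such that $(Z,Y)=\rho D\,(1,2)+O(D^2)$ with $\rho>0$. By Eq. (13), $W=\tfrac52\rho^2D^2+O(D^3)$. There is thus a constant $0<d_0\le1/8$ such that, for $0<D\le d_0$, the slice leaves this section with

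$$
\rho^2D^2\le W<1/8,\qquad Z^2\le W,\qquad ZY>0. \tag{14}
$$

Neither $\rho$ nor $d_0$ depends on $\delta$.

The third section is the taper. It has $\Delta=0$ and, with $\zeta$ measured from its entrance,

$$
\kappa=1+\nu,\qquad \nu=\tfrac13e^{(\zeta-\Lambda)/4},\qquad 0\le\zeta\le\Lambda . \tag{15}
$$

The crest again remains at $(1,0,0)$. For a slice with $0<D\le d_0$, Eqs. (9) and (13) give $W'=2ZY$, and hence $|W'|\le2W$. They also give

$$
F'=\kappa'W\ge0,\qquad\text{where } F=\kappa W-Z^2 . \tag{16}
$$

The quantity $F$ starts nonnegative by Eq. (14), and it accumulates a permanent record of every excursion from the saddle. A second differentiation of $W$ yields

$$
W''=2\kappa W(2S-W)-4(\kappa+W-S)Z^2\ \ge\ \kappa W(8S-4\kappa-6W),
$$

where we used $Z^2\le\kappa W$ and $\kappa\ge S$. Since $\kappa\le4/3$, this implies

$$
W''\ge4(1-h)W,\qquad h=\nu^2+3D+2W. \tag{17}
$$

In particular, $W''\ge W$ wherever $W\le1/8$.

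We first show that the slice escapes at nearly the full rate. Let $\zeta_1$ be the first point at which $W=1/8$, or $\zeta_1=\Lambda$ if there is none. On $[0,\zeta_1]$ we have $W'>0$, so $q=2-W'/W$ lies in $[0,2]$. Equation (17) gives

$$
q'\le4h-(4-q)q\le4h-2q,\qquad\text{so}\qquad\int_0^{\zeta_1}q\,d\zeta\le1+2\int_0^{\zeta_1}h\,d\zeta .
$$

On this interval $\int\nu^2d\zeta\le2/9$ and $\int W\,d\zeta\le\int W''d\zeta\le1/4$. Because $\ln[W(\zeta_1)/W(0)]=2\zeta_1-\int q\,d\zeta$, we obtain

$$
(2-6D)\,\zeta_1\le\ln\frac1{8\rho^2D^2}+\frac{22}{9}.
$$

The product $D\ln(1/D)$ is bounded, so $\zeta_1\le\ln(1/D)+C_1$ for an absolute constant $C_1\ge0$. We now choose

$$
\Lambda=\ln(1/\delta)+C_1+1 . \tag{18}
$$

Every slice with $\delta\le D\le d_0$ then reaches $W=1/8$ inside the taper.

We next show that an escaped slice cannot be close to the saddle at the exit. Let $\Lambda-r$ be the last point at which $W\ge1/8$. If $r\le1$, the bound $|W'|\le2W$ gives $W(\Lambda)\ge e^{-2}/8$.

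If $r>1$, the same bound shows that the integral of $W$ over the next unit of length is at least $(1-e^{-2})/16>1/20$. There $\kappa'\ge e^{-r/4}/12$, so Eq. (16) gives

$$
W\ge F/\kappa\ge e^{-r/4}/320\qquad\text{on }[\Lambda-r+1,\Lambda]. \tag{19}
$$

On the same interval $W\le1/8$ and $W''\ge W$. Comparison with a hyperbolic cosine shows that, at the midpoint,

$$
W\le\frac{1}{8\cosh[(r-1)/2]}\le\tfrac14e^{(1-r)/2}.
$$

This is compatible with Eq. (19) only if $e^{r/4}\le80\sqrt e<132$. In both cases, therefore,

$$
W(\Lambda)\ge2\times10^{-5}, \tag{20}
$$

however long the taper is.

The fourth section repeats the first. It completes the period of the crest, taking $(1,0,0)$ to $(0,0,1)$, so the crest returns entirely to the central waveguide. The power $(S+Z)/2$ leaving in that waveguide is a continuous function of the state entering the section. By uniqueness of solutions, it equals $1$ on the ball $S\le1$ only for the entering state $(1,0,0)$.

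Every slice with $D\ge\delta$ enters this section with either $S\le1-d_0$ or $W\ge2\times10^{-5}$. These conditions define a compact subset of the ball that excludes $(1,0,0)$ and does not depend on $\delta$. All such slices therefore leave with normalized power at most $1-d$, for an absolute constant $d>0$.

The tapered stage thus converts an arbitrarily small deficit $\delta$ into a fixed deficit $d$, at a cost of $2\ln(1/\delta)$ plus a constant in $B$. We follow it with the chain of Eq. (12), taking a fixed $J$ with $\kappa_J\ge1-d$ and $M=1+\lceil\log_5\log_4(1/\epsilon)\rceil$. Since $2\ell_0<8$, this proves Eqs. (3) and (4).

The output can also be made clean in energy. The energy outside the window $\tanh|t/\tau|\le\sqrt\delta$ is at most $2\epsilon P_0\tau$. The argument leading to Eq. (8) keeps the output above $P_0/2$ for $|t|\le0.541\,\tau e^{-B/4}$. With $\epsilon=\delta$, the fraction of the output energy outside the window tends to zero as $\delta\to0$. Equations (4) and (5) then give $R\ge\text{const}\times e^{B/4}/B^{5/4}$.

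To check that the shortening survives dispersion, fix the array and restore $\beta''$. In the variable $t/\tau$, the dispersive term has coefficient $\beta''/2\tau^2$. The dispersionless field is a smooth function of the input amplitude that vanishes at zero, so it is bounded in the Sobolev space $H^3$. Dispersion and coupling preserve the $H^1$ norm, and $H^1$ is closed under products. The $H^1$ distance $E$ between the two solutions therefore obeys

$$
E(z)\le C_2\int_0^z\left(E+E^3+\tau^{-2}\right)dz',
$$

where $C_2$ depends on the array, $P_0$ and $\beta''$, but not on $\tau$. Gronwall's inequality gives $E=O(\tau^{-2})$ for large $\tau$, and $E$ controls the pointwise error. The output outside the window stays below half maximum by a finite margin, so Eq. (5) holds for the full Eq. (1) when the input pulse is long enough. Equation (2), in contrast, limits only shortening by power-dependent coupling. It does not apply to dispersive compression [16].

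We have not optimized $B_0$, and our estimates make it large. The uniform chain is the design with practical constants. Tabulated values of $K$ give $\kappa_1\approx0.978$ and $\kappa_2\approx0.9989$. With $M=0$, two couplers give $R>5$ at $B\approx20$, and three give $R>25$ at $B\approx38$. For the parameters of Ref. [4], $\gamma=3.6\ \mathrm{m^{-1}W^{-1}}$ and $P_0=1.5$ kW, the total lengths are 3.7 mm and 7.0 mm. The couplings lie between $1.07$ and $1.35\ \mathrm{mm^{-1}}$, close to the $0.82\ \mathrm{mm^{-1}}$ of that experiment.

These figures assume long pulses. At $\beta''=1.25\ \mathrm{ps^2/m}$, a 7 mm device has $\sqrt{\beta''L}\approx94$ fs, so they should not be applied directly to a 600 fs input. Three-photon absorption [17] is not included. As with any instantaneous absorber, the wings are discarded, and a shortening factor $R$ requires the peak power to be held to a relative accuracy of order $R^{-2}$.

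In summary, the greatest shortening that power-dependent coupling can produce in a passive Kerr array, at a given peak transmission, lies between two constant multiples of $e^{B/4}$. Additional waveguides, linear loss and arbitrary modulation of the coupling cannot improve this exponent. It is attained by a lossless array in which only two waveguides are coupled at a time, with full transmission of the crest and a prescribed suppression of the wings. The best prefactor, and the corresponding limit when dispersion is strong, remain to be determined.
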